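\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\oU}{\overline U}
\newcommand{\oV}{\overline V}
\newcommand{\uU}{\underline U}
\newcommand{\uV}{\underline V}
\allowdisplaybreaks

\title{\uppercase{Self-similar concentration of the total mass in a chemotaxis system with indirect signal production}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
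We study radial solutions of a parabolic-ODE-parabolic chemotaxis system in a disk. Soga proved that an unbounded solution develops, along a sequence of times, a Dirac mass of weight at least $8\pi$. We determine the asymptotic behavior of all such solutions. If the total mass $M$ is at most $8\pi$, the solution is bounded. Every unbounded solution satisfies
\[
u(\cdot,t)\stackrel{*}{\rightharpoonup}M\delta(0)\quad\text{as }t\to\infty,
\]
so mass quantization always fails. Moreover, the concentration is asymptotically self-similar, with a profile and an exponential rate that depend only on $M$. The Lyapunov functional tends to $-\infty$ linearly in time. The proof identifies the concentration with a travelling wave in the variable $\log|x|$.
\end{abstract}

\section{Introduction}
This paper deals with the problem
\begin{equation}\label{p}\tag{P}
\begin{cases}
u_t=\Delta u-\nabla\cdot(u\nabla w)&\text{in }\Omega\times(0,\infty),\\
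v_t=-v+u&\text{in }\Omega\times(0,\infty),\\
w_t=\Delta w-w+v&\text{in }\Omega\times(0,\infty),\\
\partial_\nu u=\partial_\nu w=0&\text{on }\partial\Omega\times(0,\infty),\\
(u,v,w)(\cdot,0)=(u_0,v_0,w_0)&\text{in }\Omega
\end{cases}
\end{equation}
in a disk $\Omega=B_R\subset\R^2$. We assume throughout that
\begin{equation}\label{c}
\begin{cases}
(u_0,v_0,w_0)\in C(\overline\Omega)\times C^1(\overline\Omega)\times C^2(\overline\Omega),\quad M:=\int_\Omega u_0\,dx>0,\\
u_0,v_0,w_0\text{ are nonnegative and radially symmetric.}
\end{cases}
\end{equation}
Our aim is to find how much mass an unbounded solution concentrates, how fast, and with which shape.

The system comes from a model for the mountain pine beetle \cite{STP}. Flying beetles $u$ follow a pheromone $w$, which is emitted by immobile nesting beetles $v$. If $v$ is replaced by $u$ in the third equation, one obtains the Keller--Segel system. Its radial solutions may blow up in finite time \cite{HV}, and then they form a Dirac mass of weight $m\ge8\pi$ \cite{NSS}. In the parabolic-elliptic case $m=8\pi$, a property known as mass quantization \cite{Suzuki}. In that case the radial dynamics in the whole plane have recently been classified, and the blow-up profile is the steady state of mass $8\pi$ \cite{BC}.

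For \eqref{p}, Lauren\c cot \cite{L} proved that all solutions are global and that
\[
\F(t):=\int_\Omega(u\log u-uw)\,dx+\frac12\int_\Omega\big(|\nabla w|^2+w^2+w_t^2\big)\,dx
\]
is nonincreasing. He also showed that radial solutions are bounded if $M<8\pi$, and that unbounded radial solutions exist for each $M>8\pi$.

\begin{definition}
A solution of \eqref{p} is a \emph{grow-up solution} if $u$ is unbounded on $\Omega\times(0,\infty)$.
\end{definition}

The work closest to ours is that of Soga \cite{S}, who proved the following for radial grow-up solutions.
\begin{itemize}
\item There are $t_k\to\infty$, $m\ge8\pi$ and $0\le f\in L^1(\Omega)$ such that $u(\cdot,t_k)\stackrel{*}{\rightharpoonup}m\delta(0)+f$ in the space $\mathscr M(\overline\Omega)$ of Radon measures \cite[Theorem 1.3]{S}.
\item If $M>8\pi$ and $\inf_t\F(t)>-\infty$, one can take $m=M$ and $f=0$ \cite[Theorem 1.5]{S}.
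\end{itemize}
That paper leaves open the value of $m$, the possibility of oscillation in time, and whether $\F$ can stay bounded along a grow-up solution.

More is known for the simplified system in which the third equation is replaced by
\begin{equation}\label{TW}
0=\Delta w-\frac1{|\Omega|}\int_\Omega v\,dx+v.
\end{equation}
Tao and Winkler \cite{TW} found a comparison principle for its mass distribution function. For every $M>8\pi$ they constructed solutions that grow at least exponentially. Mao and Li \cite{ML} proved convergence to $M\delta(0)$ for suitably concentrated data with $M\ge32\pi$. Recent work treats critical masses for this system on closed surfaces \cite{LL}, including boundedness at mass $8\pi$ on the round sphere, and for quasilinear variants in higher dimensions \cite{LW}. We know of no earlier result, for either system, that identifies the weight for all radial grow-up solutions, or that gives an exact rate or a profile.

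\medskip
\textbf{Main Results.} The first theorem shows that the critical mass lies on the bounded side.

\begin{theorem}\label{th:crit}
Assume \eqref{c} and $M\le8\pi$. Then $\sup_{t>0}\|u(t)\|_{L^\infty(\Omega)}<\infty$.
\end{theorem}

The grow-up profiles are defined, for a parameter $c\ge0$, by the following problem in $\R^2$:
\begin{equation}\label{prof}
-\Delta\log\phi=\psi,\qquad
\psi(y)=\int_0^\infty e^{-(1+2c)\tau}\phi(e^{-c\tau}y)\,d\tau,\qquad\phi(0)=1.
\end{equation}
The second equation is an integrated form of $\psi+c\nabla\cdot(y\psi)=\phi$. For $c=0$ the solution is the Keller--Segel steady state $(1+|y|^2/8)^{-2}$.

\begin{theorem}\label{th:prof}
For each $c\ge0$, problem \eqref{prof} has exactly one radial solution $(\phi_c,\psi_c)$ with $0<\phi_c\in C^2(\R^2)$. The map $c\mapsto\int_{\R^2}\phi_c\,dy$ is a continuous increasing bijection from $[0,\infty)$ onto $[8\pi,\infty)$. Its inverse $c(M)$ satisfies
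\[
\frac{M-8\pi}{2M}\le c(M)<\frac M{2\pi}-1,\qquad
\lim_{M\downarrow8\pi}\frac{c(M)}{M-8\pi}=\frac3{16\pi}.
\]
\end{theorem}

Our main theorem describes every radial grow-up solution.

\begin{theorem}\label{th:main}
Assume \eqref{c}, and let $(u,v,w)$ be a grow-up solution of \eqref{p}. Then $M>8\pi$ and
\begin{equation}\label{dirac}
u(\cdot,t)\stackrel{*}{\rightharpoonup}M\delta(0)\quad\text{in }\mathscr M(\overline\Omega)\text{ as }t\to\infty.
\end{equation}
More precisely, let $c=c(M)$. There are $\lambda_0,\gamma,C>0$ such that, with
\[
\lambda=\lambda(t)=\lambda_0e^{-ct},\qquad
u_*=\frac1{\lambda^2}\phi_c\Big(\frac x\lambda\Big),\qquad
v_*=\frac1{\lambda^2}\psi_c\Big(\frac x\lambda\Big),
\]
the following estimates hold for all $t\ge1$:
\begin{align}
\|u-u_*\|_{L^1(\Omega)}+\lambda^2\|u-u_*\|_{L^\infty(\Omega)}&\le Ce^{-\gamma t},\label{mu}\\
\|v-v_*\|_{L^1(\Omega)}+\lambda^2\|v-v_*\|_{L^\infty(\Omega)}&\le Ce^{-\gamma t},\label{mv}\\
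\sup_{x\in\Omega}\Big|w(x,t)-\frac M{2\pi}\log\frac1{|x|+\lambda}\Big|&\le C,\label{mw}\\
\Big|\F(t)+\frac{M(M-8\pi)}{4\pi}\,ct\Big|&\le C.\label{mF}
\end{align}
In particular, $e^{-2c(M)t}\|u(t)\|_{L^\infty(\Omega)}\to\lambda_0^{-2}\in(0,\infty)$ as $t\to\infty$.
\end{theorem}

\begin{corollary}\label{cor}
Under \eqref{c}, $u$ is bounded if and only if $\inf_{t>0}\F(t)>-\infty$.
\end{corollary}

\begin{remark}
These results answer the three questions above. In \cite[Theorem 1.3]{S} one always has $m=M>8\pi$ and $f=0$, and no subsequence is needed. The energy hypothesis of \cite[Theorem 1.5]{S} holds for no radial grow-up solution, although its conclusion holds for all of them. As in \cite{S}, nonradial solutions are not considered.
\end{remark}

\begin{remark}
Theorem \ref{th:crit} and \eqref{dirac}--\eqref{mv} also hold for the system with \eqref{TW}; see Remark \ref{rem:TW}. Thus the conclusion of \cite{ML} extends to all radial grow-up solutions of that system.
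\end{remark}

The proof starts from the fact that $z=w+w_t$ solves $z_t=\Delta z-z+u$. Hence $z$ is bounded in $L^2(\Omega)$ and eventually positive. We treat it as a given coefficient in $-\Delta w=v-z$. This makes the comparison method of \cite{JL,TW} available for \eqref{p}. We then show that a core of weight slightly above $4\pi$ must form, and that it lasts long enough to absorb almost all the mass. After that, the mass function of $v$ solves a nonlocal equation in $s=\log|x|$, up to exponentially small errors.

Several tools are borrowed. Our moving subsolution is modelled on the steady state, as is the one in \cite{TW}. Signal degradation was used to obtain bounded solutions beyond mass $8\pi$, for another system, in \cite{FLW}. For the convergence to a travelling wave we adapt the barriers of Fife and McLeod \cite{FM} and the squeezing technique of Chen \cite{Chen}.

\medskip
\textbf{Plan of this paper.} Section 2 introduces the mass functions and their comparison principle. Subsection \ref{ss:crit} proves Theorem \ref{th:crit}, and Subsection \ref{ss:abs} proves \eqref{dirac}. The nonlocal equation is derived in Subsection \ref{ss:red} and studied in Subsection \ref{ss:wave}. Subsections \ref{ss:prof} and \ref{ss:main} complete the proofs of Theorems \ref{th:prof} and \ref{th:main}.

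\section{Preliminaries}
We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and $[\,\cdot\,]_{1/4}$ for the H\"older seminorm of exponent $1/4$. Constants $C$ may depend on the solution, but not on the space or time variables.

We use the existence result of \cite[Theorem 1.1]{L} in the form given in \cite[Section 2]{S}.

\begin{proposition}\label{exist}
Under \eqref{c}, problem \eqref{p} has a unique global classical solution. It is radial and nonnegative, and
\begin{gather*}
u,w\in C^{2,1}(\overline\Omega\times(0,\infty)),\qquad u\in C([0,\infty);C(\overline\Omega)),\\
v\in C^1([0,\infty);C(\overline\Omega)),\qquad w\in C([0,\infty);C^1(\overline\Omega)).
\end{gather*}
Moreover, $u>0$ for $t>0$, $\|u(t)\|_1=M$, and $\|v(t)\|_1\le\max\{M,\|v_0\|_1\}$.
\end{proposition}

The Neumann heat semigroup $e^{\tau\Delta}$ has a kernel that is continuous and positive on $\overline\Omega\times\overline\Omega\times(0,\infty)$. By \cite[Lemma 1.3]{W} and interpolation, it satisfies
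\begin{gather}
\|e^{\tau\Delta}f\|_p\le C(1+\tau^{-1+1/p})\|f\|_1\qquad(\tau>0,\ 1\le p\le\infty),\label{sg1}\\
\|e^{\tau\Delta}\nabla\cdot F\|_\infty\le C\tau^{-3/4}\|F\|_4,\quad
[e^{\tau\Delta}f]_{1/4}\le C\tau^{-1/8}\|f\|_\infty\quad(0<\tau\le1),\label{sg2}
\end{gather}
where $F\cdot\nu=0$ on $\partial\Omega$.

\begin{lemma}\label{lem:z}
We have $\sup_{t\ge1}(\|w(t)\|_2+\|w_t(t)\|_2)<\infty$ and
\[
\liminf_{t\to\infty}\,\min_{\overline\Omega}\,(w+w_t)(\cdot,t)>0.
\]
\end{lemma}

\begin{proof}
Let $A=\Delta-1$ in $L^2(\Omega)$, with the Neumann condition. Then $w(1)\in D(A)$ and
\[
w(t)=e^{(t-1)A}w(1)+\int_0^{t-1}e^{\tau A}v(t-\tau)\,d\tau.
\]
Add this identity to its time derivative and use $v+v_t=u$. This gives
\[
(w+w_t)(t)=e^{(t-1)A}(w+w_t)(1)+\int_0^{t-1}e^{\tau A}u(t-\tau)\,d\tau.
\]
The $L^2$ bounds follow from \eqref{sg1} with $p=2$. In the last formula the first term tends to zero uniformly. For $t\ge3$, the second term is at least $e^{-2}M$ times the minimum of the heat kernel over $\overline\Omega\times\overline\Omega\times[1,2]$.
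\end{proof}

Set $\mu:=M/(2\pi)$, $S:=\log R$ and
\[
\tilde v:=v+e^{-t}(u_0-v_0)=e^{-t}u_0+\int_0^te^{\tau-t}u(\tau)\,d\tau.
\]
The function $\tilde v$ has mass $M$ and is positive for $t>0$. For $s=\log r\le S$ define
\begin{gather*}
U(s,t):=\frac1{2\pi}\int_{B_r}u\,dx,\qquad V(s,t):=\frac1{2\pi}\int_{B_r}\tilde v\,dx,\\
E(s,t):=\frac1{2\pi}\int_{B_r}\big(w+w_t+e^{-t}(u_0-v_0)\big)\,dx.
\end{gather*}
For $s>S$ we put $U=V=\mu$. Both functions are nondecreasing in $s$, with limits $0$ and $\mu$. On bounded time intervals they are $O(e^{2s})$. Integrating the third equation of \eqref{p} over $B_r$ gives
\begin{equation}\label{wr}
rw_r=E-V.
\end{equation}
By Lemma \ref{lem:z} and the Cauchy--Schwarz inequality, there are $T_0\ge1$ and $\eps_0,K>0$ such that
\begin{equation}\label{E}
\eps_0e^{2s}\le E(s,t)\le Ke^s\qquad(s\le S,\ t\ge T_0).
\end{equation}
For a function $B$ put
\[
\LL_BY:=e^{2s}Y_t-Y_{ss}+(2-B+E)Y_s.
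\]
Here $E$ is always the function determined by the given solution. Since $U_s=r^2u$ and $U_t=ru_r-ruw_r$, we obtain
\begin{equation}\label{sys}
\LL_VU=0\quad(s<S),\qquad V_t=U-V\quad(s\in\R).
\end{equation}
In particular, $|V_t|\le\mu$.

\begin{remark}\label{rem:TW}
For the system with \eqref{TW}, global classical solutions exist by \cite[Proposition 1.1]{TW}. Replace $w+w_t$ in the definition of $E$ by the mean value of $v$, which tends to $M/|\Omega|$. Then \eqref{wr}--\eqref{sys} hold again. The proofs of Theorem \ref{th:crit} and \eqref{dirac}--\eqref{mv} use the equation for $w$ only through these relations, so they apply unchanged.
\end{remark}

The next lemma is a variant of \cite[Lemma 4.2]{TW}. The differential inequalities are required only where the desired order fails.

\begin{lemma}\label{lem:cp}
Let $\sigma\le S$ and $t_0\ge T_0$. Let $\oU,\oV$ be nonnegative functions on $(-\infty,\sigma]\times[t_0,\infty)$, with $\oU\in C^{2,1}$ and $\oV,\oV_t$ continuous. Suppose that
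\begin{enumerate}
\item[\rm(i)] $U\le\oU$ and $V\le\oV$ at $t=t_0$, and $U\le\oU$ at $s=\sigma$;
\item[\rm(ii)] $\LL_{\oV}\oU\ge0$ wherever $U>\oU$;
\item[\rm(iii)] $\oV_t+\oV\ge\oU$ wherever $V>\oV$.
\end{enumerate}
Then $U\le\oU$ and $V\le\oV$.

The statement with the inequalities in {\rm(i)--(iii)} and in the conclusion reversed holds for a pair $(\uU,\uV)$ of the same regularity. In that case nonnegativity is replaced by the condition that $\uU,\uV\le0$ near $s=-\infty$, locally uniformly in $t$.
\end{lemma}

\begin{proof}
Fix $t_1>t_0$ and $\Lambda>\max_{t\le t_1}\|u(t)\|_\infty$. Put $D_1=U-\oU$ and $D_2=V-\oV$. Suppose that $e^{-\Lambda t}\max\{D_1,D_2\}$ has a positive supremum over $s\le\sigma$, $t_0\le t\le t_1$. By the behavior at $s=-\infty$ and (i), it is attained at a point with $t>t_0$.

If $D_2\ge D_1$ at this point, then $0<\Lambda D_2\le\partial_tD_2\le D_1-D_2\le0$, which is absurd. Otherwise $s<\sigma$, $\partial_sD_1=0$ and $\partial_s^2D_1\le0$ there, so
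\[
\Lambda e^{2s}D_1\le\LL_{\oV}D_1\le\LL_{\oV}U=D_2U_s\le e^{2s}uD_1.
\]
This contradicts the choice of $\Lambda$. For the reversed statement, use $D_1=\uU-U$ and $D_2=\uV-V$.
\end{proof}

Bounds on $V$ give pointwise bounds on $u$ as follows.

\begin{lemma}\label{lem:reg}
Let $c\ge0$ and $\lambda(t)=\lambda_0e^{-ct}$ with $\lambda_0>0$. Suppose that $V(s,t)\le Ce^s/\lambda(t)$ for all $s\le S$ and all large $t$. Then
\[
\|u(t)\|_\infty\le C\lambda(t)^{-2},\qquad[u(t)]_{1/4}\le C\lambda(t)^{-9/4}\qquad(t\ge1).
\]
\end{lemma}

\begin{proof}
We may take $\lambda_0=1$. By \eqref{wr}, \eqref{E} and Proposition \ref{exist}, $\|\nabla w(t)\|_\infty\le C/\lambda(t)$ for all $t\ge0$. Let $N(t)=\max_{\tau\le t}\lambda(\tau)^2\|u(\tau)\|_\infty$. For $t\ge1$ and $\lambda=\lambda(t)\le1$,
\[
u(t)=e^{\lambda^2\Delta}u(t-\lambda^2)-\int_0^{\lambda^2}e^{\tau\Delta}\nabla\cdot(u\nabla w)(t-\tau)\,d\tau.
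\]
Since $\|u\|_4\le M^{1/4}\|u\|_\infty^{3/4}$, we have $\|u\nabla w\|_4\le CN(t)^{3/4}\lambda^{-5/2}$ in the integral. Thus \eqref{sg1} and \eqref{sg2} give $N(t)\le C(1+N(t)^{3/4})$, and $N$ is bounded. Writing $e^{\tau\Delta}=e^{\tau\Delta/2}e^{\tau\Delta/2}$ in the same formula, we get
\[
[u(t)]_{1/4}\le C\lambda^{-9/4}+C\lambda^{-5/2}\int_0^{\lambda^2}\tau^{-7/8}\,d\tau\le C\lambda^{-9/4}.\qedhere
\]
\end{proof}

\section{Concentration at the origin}

\subsection{Proof of Theorem \ref{th:crit}}\label{ss:crit}
The lower bound in \eqref{E} yields concentrated stationary supersolutions whose mass exceeds $8\pi$.

\begin{proof}[Proof of Theorem \ref{th:crit}]
Here $\mu\le4$. Put $y=e^{2s}$ and $\alpha=\eps_0/3$. For $\ell>0$ define
\[
\oU=\oV=\int_0^y\frac{4\ell(1+\alpha\eta)}{(\ell+\eta)^2}\,d\eta
=\frac{4y}{\ell+y}+4\alpha\ell\Big(\log\Big(1+\frac y\ell\Big)-\frac y{\ell+y}\Big).
\]
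Since $4\ell\eta\le(\ell+\eta)^2$, we have $0\le\oU-\frac{4y}{\ell+y}\le\alpha y$. Hence, for $t\ge T_0$,
\[
\frac{\oU_{ss}}{\oU_s}=2+\frac{2\alpha y}{1+\alpha y}-\frac{4y}{\ell+y}\le2-\oU+3\alpha y\le2-\oU+E.
\]
This means $\LL_{\oV}\oU\ge0$.

At $y=R^2/2$ we have $\oU-4=4\alpha\ell\log(1/\ell)+O(\ell)$ as $\ell\to0$. So, for small $\ell$, $\oU\ge4\ge\mu$ whenever $y\ge R^2/2$. At time $T_0$, the functions $u$ and $\tilde v$ are bounded and positive. Hence there are $C_1,\eps>0$ such that, for $y\le R^2/2$,
\[
\max\{U,V\}(s,T_0)\le\min\{C_1y,\,4-\eps\}.
\]
The right-hand side is at most $4y/(\ell+y)$ if $\ell\le\eps/C_1$. For a fixed small $\ell$, Lemma \ref{lem:cp} therefore gives $V\le\oU\le Ce^{2s}$ for $t\ge T_0$. Lemma \ref{lem:reg} with $c=0$ shows that $u$ is bounded.
\end{proof}

\subsection{Absorption of the total mass}\label{ss:abs}
In this subsection and the next, $(u,v,w)$ is a grow-up solution. Thus $\mu>4$. We fix $\beta:=1/(4\mu)$.

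We first show that arbitrarily small disks carry more than $4\pi$ of the mass of both $u$ and $\tilde v$ at some time.

\begin{lemma}\label{lem:core}
For every $\sigma\le S$ there is $t_0\ge T_0$ such that $\min\{U,V\}(\sigma,t_0)\ge2+3\beta$.
\end{lemma}

\begin{proof}
Suppose that this fails for some $\sigma$, and write $a=2+3\beta$ and $b=2+4\beta$. At $s=\sigma$ and $t\ge T_0$, the inequality $V\ge a$ then implies $U<a$, and hence $V_t\le-(V-a)$. So $\limsup_{t\to\infty}V(\sigma,t)\le a$. There is therefore $t_1\ge T_0$ such that $V\le b$ on $(-\infty,\sigma]\times[t_1,\infty)$.

Let
\[
g(y)=\int_0^y\big(2-\min\{\eta,b\}\big)\,d\eta\qquad(y\ge0).
\]
We have $g(y)=2y-y^2/2$ on $[0,2]$, and $g(y)\ge2-4\beta y\ge1$ on $[2,\mu]$. The solution of $G'=g(G)$, $G(0)=\mu$, is thus an increasing $C^2$ function on $\R$, and $e^{-2s}G(s)$ has a finite positive limit as $s\to-\infty$. Put
\[
\oU=G(s+h),\qquad\oV=\min\{\oU,b\}.
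\]
At time $t_1$ we have $U,V\le\min\{Ce^{2s},\mu\}$. So condition (i) of Lemma \ref{lem:cp} holds on $(-\infty,\sigma]\times[t_1,\infty)$ if $h$ is large. Next, $\LL_{\oV}\oU=E\oU_s\ge0$. Finally, wherever $V>\oV$ we have $\oV<b$, and hence $\oV=\oU$.

We conclude that $V\le Ce^{2s}$ for $s\le\sigma$ and $t\ge t_1$. Since $V\le\mu$, such a bound holds for all $s\le S$. By Lemma \ref{lem:reg}, $u$ is bounded, a contradiction.
\end{proof}

As long as such a core persists, it loses little mass and attracts the rest.

\begin{lemma}\label{lem:abs}
There are $C_0>0$ and $\gamma_0\in(0,\frac12]$ with the following property. Let $\sigma\le S-1$ and $T_0\le t_0<t_1$, and suppose that $V(\sigma,t)\ge2+\beta$ on $[t_0,t_1]$. Then, for $s\ge\sigma$ and $t\in[t_0,t_1]$,
\begin{align}
U(s,t)&\ge U(\sigma,t_0)-C_0e^{-\beta(s-\sigma)},\label{keep}\\
U(s,t)&\ge\mu-C_0e^{-\beta(s-\sigma)}-2\mu e^{-\gamma_0(t-t_0)}.\label{gain}
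\end{align}
\end{lemma}

\begin{proof}
Only $s\le S$ needs to be considered. Let $Y=\mu-U$. On $[\sigma,S]\times[t_0,t_1]$ we have $Y_s\le0$ and $2-V+E\le Ke^s-\beta$. Therefore
\[
\mathcal PY:=e^{2s}Y_t-Y_{ss}+(Ke^s-\beta)Y_s\le0.
\]
Set $I=\int_{-\infty}^Se^{2\eta+Ke^\eta}d\eta$ and
\[
J(s)=\int_s^Se^{-\beta\eta+Ke^\eta}d\eta,\qquad H(s)=I+\int_s^Se^{2\eta+Ke^\eta}d\eta.
\]
Then $\mathcal PJ=0$, and $\mu J(s)/J(\sigma)\le C_0e^{-\beta(s-\sigma)}$ with $C_0=\mu e^{KR}/(1-e^{-\beta})$. Also $I\le H\le2I$ and $\mathcal PH\ge2e^{2s}$. Hence $\mathcal P(e^{-\gamma_0t}H)\ge0$ for $\gamma_0=\min\{1/I,1/2\}$. The two functions
\[
\mu\frac{J(s)}{J(\sigma)}+Y(\sigma,t_0),\qquad
\mu\frac{J(s)}{J(\sigma)}+\mu e^{-\gamma_0(t-t_0)}\frac{H(s)}I
\]
are supersolutions for $\mathcal P$, and each dominates $Y$ on the parabolic boundary. The maximum principle gives \eqref{keep} and \eqref{gain}.
\end{proof}

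The constants in Lemma \ref{lem:abs} do not depend on $\sigma$. A sufficiently small core can therefore be followed for any prescribed length of time.

\begin{lemma}\label{lem:almost}
For every $\eps>0$ and $\sigma\le S-1$ there is $t\ge T_0$ such that $\min\{U,V\}(\sigma,t)\ge\mu-\eps$.
\end{lemma}

\begin{proof}
Define $\tau>0$ by $(2+2\beta)e^{-\tau}=2+\beta$. Given $n\in\mathbb N$, choose $L>0$ with $C_0e^{-\beta L}\le\beta/n$, and put $\sigma_j=\sigma-(n+1-j)L$. Let $t_0$ be given by Lemma \ref{lem:core} at $\sigma_0$, and put $t_j=t_0+j\tau$. We claim that, for $0\le j\le n$,
\begin{equation}\label{ind}
\min\{U,V\}(\sigma_j,t)\ge a_j:=2+3\beta-\frac{j\beta}n\qquad(t_0\le t\le t_j).
\end{equation}
This holds for $j=0$. Assume it for some $j<n$. Since $V_t\ge-V$, we have $V(\sigma_j,t)\ge2+\beta$ on $[t_j,t_{j+1}]$. By \eqref{keep}, $U(\sigma_{j+1},t)\ge a_{j+1}$ on this interval. The equation $V_t=U-V$ and the bound $V(\sigma_{j+1},t_j)\ge a_j$ give the same for $V$. For $t\le t_j$ we use monotonicity in $s$. This proves \eqref{ind}.

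We may now apply \eqref{gain} at $\sigma_n$ on the whole interval $[t_0,t_n]$, which gives
\[
\mu-U(\sigma,t)\le\frac\beta n+2\mu e^{-\gamma_0(t-t_0)}.
\]
Integrating $V_t=U-V$, we get $\mu-V(\sigma,t_n)\le\beta/n+5\mu e^{-\gamma_0n\tau}$. For large $n$, the time $t=t_n$ has the required property.
\end{proof}

We next show that concentration, once it is this strong, continues at an exponential rate.

\begin{proposition}\label{prop:loc}
There is $\kappa\in(0,1)$ such that, for all large $t$,
\begin{align}
\max\{U,V\}(s,t)&\le Ce^{s+\mu t}&&(s\in\R),\label{up}\\
\min\{U,V\}(s,t)&\ge\mu-Ce^{-\kappa t}&&(s\ge-\kappa t).\label{low}
\end{align}
In particular, \eqref{dirac} holds.
\end{proposition}

\begin{proof}
\textbf{(Step 1)} Let $\oU=e^{s+\mu t+h}$ and $\oV=\oU/(1+\mu)$, so that $\oV_t+\oV=\oU$. Wherever $U>\oU$ we have $\oV<1$, and therefore
\[
\LL_{\oV}\oU=(\mu e^{2s}+1-\oV+E)\oU\ge0.
\]
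For large $h$, Lemma \ref{lem:cp} on $(-\infty,S]\times[T_0,\infty)$ gives \eqref{up}.

\medskip
\textbf{(Step 2)} We construct a subsolution that moves towards $s=-\infty$. Put $\eps=(\mu-4)/10$, and let $Q$ solve
\[
Q'=\tfrac12(Q+\eps)(4+7\eps-Q),\qquad Q(0)=0.
\]
Then $Q$ increases from $-\eps$ to $4+7\eps<\mu$. Also $Q'(\pm\infty)=0$ and $Q''=(2+3\eps-Q)Q'$. Choose $k>0$ with $k\sup Q'\le\eps/2$ and $kR^2\le\eps$, and let $N=3+2\eps+KR$. For $\sigma\le S-1$ and $t\ge t_1\ge T_0$ define
\[
\xi=s-\sigma+k(t-t_1),\quad
\uU=Q(\xi)-\frac\eps2\big(1-e^{N(s-S)}\big),\quad\uV=Q(\xi)-\eps.
\]
For $s\le S$ we have $\uV_t+\uV-\uU\le kQ'-\eps/2\le0$. Since $2-\uV+E\le N-1$, we also have
\begin{align*}
\LL_{\uV}\uU&=(ke^{2s}-2\eps+E)Q'(\xi)-\frac{\eps N}2\big(N-(2-\uV+E)\big)e^{N(s-S)}\\
&\le(Ke^s-\eps)Q'(\xi)-\frac\eps2e^{N(s-S)}.
\end{align*}
This is negative if $Ke^s\le\eps$. The remaining values of $s\le S$ form a bounded set. Since $\xi\ge s-\sigma$ and $Q'(\infty)=0$, the expression is negative there too if $\sigma$ is sufficiently negative. This choice of $\sigma$ does not depend on $t_1$.

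Fix such a $\sigma$. By Lemma \ref{lem:almost}, choose $t_1$ with $\min\{U,V\}(\sigma,t_1)\ge4+7\eps$. Since $Q\le0$ on $(-\infty,0]$, we have $\uU\le U$ and $\uV\le V$ at $t=t_1$. Also $\uU<\mu=U$ at $s=S$. Lemma \ref{lem:cp} on $(-\infty,S]\times[t_1,\infty)$ gives $V\ge\uV$. Hence
\[
V(-kt/2,t)\ge3\qquad\text{for all large }t.
\]

\medskip
\textbf{(Step 3)} For large $t$ we can now apply \eqref{gain} at the point $-kt/4$ on the interval $[t/2,t]$. With $\kappa=\min\{\beta k/16,\gamma_0/4\}$, this yields
\[
\mu-U(s,t)\le Ce^{-2\kappa t}\qquad(s\ge-kt/8).
\]
For $s\ge-kt/16$, integrating $V_t=U-V$ over $[t/2,t]$ then gives $\mu-V(s,t)\le\mu e^{-t/2}+Ce^{-\kappa t}$. This proves \eqref{low}. The mass of $u(t)$ outside the disk of radius $e^{-\kappa t}$ thus tends to zero, which implies \eqref{dirac}.
\end{proof}

\subsection{Reduction to a nonlocal equation}\label{ss:red}
Let $\mathcal X$ be the set of bounded, continuous, nondecreasing functions $B$ on $\R$ with $B(-\infty)<2<B(\infty)$. For $B\in\mathcal X$, let $p_B$ be the probability density on $\R$ proportional to $\exp\int_0^s(2-B(\eta))\,d\eta$, and set
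\[
\T[B](s):=\mu\int_{-\infty}^sp_B(\eta)\,d\eta.
\]
Thus $\T[B]$ is the unique solution of
\[
Y''=(2-B)Y',\qquad Y(-\infty)=0,\quad Y(\infty)=\mu,
\]
and $\T$ commutes with translations.

\begin{lemma}\label{lem:T}
Let $B_0,B_1\in\mathcal X$, and let $p_\theta$ be the density associated with $(1-\theta)B_0+\theta B_1$. Then
\begin{equation}\label{Tdiff}
\begin{split}
&\T[B_1](s)-\T[B_0](s)\\
&\quad=\mu\int_0^1\iint_{\eta<s<\zeta}\Big(\int_\eta^\zeta(B_1-B_0)\Big)p_\theta(\eta)p_\theta(\zeta)\,d\eta\,d\zeta\,d\theta.
\end{split}
\end{equation}
In particular, $B_0\le B_1$ implies $\T[B_0]\le\T[B_1]$.
\end{lemma}

\begin{proof}
Put $G(\eta)=\int_0^\eta(B_1-B_0)$. This function grows at most linearly, while $p_\theta$ decays exponentially, uniformly in $\theta$. We may therefore differentiate to get
\[
\partial_\theta p_\theta(\eta)=p_\theta(\eta)\int_\R\big(G(\zeta)-G(\eta)\big)p_\theta(\zeta)\,d\zeta.
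\]
Integrate over $\eta<s$ and $0<\theta<1$. The contribution of $\zeta<s$ vanishes by antisymmetry.
\end{proof}

In the shrinking core, $u$ relaxes much faster than $V$ changes. The next proposition makes this precise.

\begin{proposition}\label{prop:qs}
There is $\gamma_1\in(0,\frac14]$ such that, on $\R$ and for all large $t$,
\begin{equation}\label{qs}
\T[V(\cdot,t)-e^{-\gamma_1t}]-e^{-\gamma_1t}\le U(\cdot,t)\le\T[V(\cdot,t)+e^{-\gamma_1t}]+e^{-\gamma_1t}.
\end{equation}
\end{proposition}

\begin{proof}
Fix a large time $t_*$. The constants below do not depend on it. Put
\begin{gather*}
s_-=-(\mu+2)t_*,\qquad s_+=-\kappa t_*/2,\qquad\rho=e^{s_+},\qquad\ell=s_+-s_-,\\
B^\pm=V(\cdot,t_*)\pm(\mu+K)\rho\in\mathcal X.
\end{gather*}
By \eqref{E} and $|V_t|\le\mu$, we have $B^-\le V-E\le B^+$ on the rectangle $[s_-,s_+]\times[t_*-\rho,t_*]$. So $D^\pm=\pm(U-\T[B^\pm])$ satisfies there
\begin{equation}\label{Dpm}
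e^{2s}D^\pm_t-D^\pm_{ss}+(2-B^\pm)D^\pm_s=\pm(V-E-B^\pm)U_s\le0.
\end{equation}

By Proposition \ref{prop:loc}, $B^\pm\le1$ for $s\le-(\mu+1)t_*$, and $B^\pm\ge3$ for $s\ge-\kappa t_*$. For $a>0$ it follows that $p_{B^\pm}(s-a)\le e^{-a}p_{B^\pm}(s)$ in the first range, and $p_{B^\pm}(s+a)\le e^{-a}p_{B^\pm}(s)$ in the second. Integrating these inequalities, we find
\[
\T[B^\pm](s_-)\le\mu e^{-t_*}\le\mu\rho,\qquad\mu-\T[B^\pm](s_+)\le\mu\rho.
\]
Together with \eqref{up} and \eqref{low}, this gives
\begin{equation}\label{outside}
|D^\pm|\le C_1\rho\qquad\text{for }s\notin(s_-,s_+),\ t\in[t_*-\rho,t_*].
\end{equation}

Fix one of the two signs. Choose $s_0\in(s_-,s_+)$ with $B^\pm(s_0)=2$, and let $H(s)=2-(s-s_0)^2/\ell^2$. Then $1\le H\le2$ on $[s_-,s_+]$. Since $B^\pm$ is nondecreasing,
\[
-H''+(2-B^\pm)H'=\frac2{\ell^2}\big(1+(B^\pm-2)(s-s_0)\big)\ge\frac2{\ell^2}.
\]
As $e^{2s}\le\rho^2$ on the rectangle, the function
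\[
C_1\rho+\mu H(s)\exp\Big(-\frac{t-t_*+\rho}{\rho^2\ell^2}\Big)
\]
is a supersolution for the operator in \eqref{Dpm}. It dominates $D^\pm$ on the parabolic boundary. Since $\ell=O(t_*)$, the maximum principle and \eqref{outside} give
\[
D^\pm(\cdot,t_*)\le C_1\rho+2\mu e^{-1/(\rho\ell^2)}\le C\rho\qquad\text{on }\R.
\]
By the monotonicity of $\T$, \eqref{qs} follows with $\gamma_1=\kappa/4$.
\end{proof}

\subsection{Travelling waves and the squeezing argument}\label{ss:wave}
By \eqref{qs}, $V$ is an approximate solution of $V_t=\T[V]-V$. We now construct travelling waves of this equation from \eqref{prof}.

\begin{lemma}\label{lem:wave}
For each $c\ge0$, problem \eqref{prof} has a unique radial solution with $0<\phi_c\in C^2(\R^2)$. The function $\phi_c$ is radially decreasing and Lipschitz continuous. The functions
\[
\Phi(\xi)=\Phi_c(\xi):=\int_0^{e^\xi}\phi_c(r)r\,dr,\qquad
\Psi(\xi)=\Psi_c(\xi):=\int_0^{e^\xi}\psi_c(r)r\,dr
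\]
have a common finite limit $\mu_c$ at $+\infty$. Their derivatives are positive and vanish at $\pm\infty$, and
\begin{gather}
\Phi''=(2-\Psi)\Phi',\qquad c\Psi'+\Psi=\Phi,\label{tw}\\
2c\int_\R(\Psi')^2\,d\xi=\mu_c(\mu_c-4).\label{poh}
\end{gather}
The map $c\mapsto\Phi_c'$ is continuous into $L^1(\R)\cap L^2(\R)$. If $c>0$, then $\mu_c>4$ and $\Phi'(\xi)\le Ce^{-2|\xi|}$.
\end{lemma}

\begin{proof}
For a nonnegative $\phi\in C([0,\infty))$, define $\psi[\phi]$ by the second formula in \eqref{prof}. The radial problem is equivalent to
\[
\phi(r)=\mathcal N_c\phi(r):=\exp\Big(-\int_0^r\rho\log\frac r\rho\;\psi[\phi](\rho)\,d\rho\Big).
\]
If $|\phi_1-\phi_2|\le Ar^{2j}$ on $[0,r_0]$, then the same bound holds for $|\psi[\phi_1]-\psi[\phi_2]|$. Hence $|\mathcal N_c\phi_1-\mathcal N_c\phi_2|\le Ar^{2j+2}/(2j+2)^2$ there. So $\mathcal N_c^n$ has Lipschitz constant at most $(r_0^2/4)^n/(n!)^2$ in $C([0,r_0])$. There is thus a unique fixed point, and the iterates $\mathcal N_c^n1$ converge to it locally uniformly in $r$ and uniformly in $c$. In particular, $\phi_c(r)$ is continuous in $(c,r)$, and $0<\phi_c,\psi_c\le1$.

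From \eqref{prof} we get
\begin{equation}\label{conv}
r\phi_c'(r)=-\Psi(\log r)\phi_c(r),\qquad
\Psi(\xi)=\int_0^\infty e^{-\tau}\Phi(\xi-c\tau)\,d\tau.
\end{equation}
These identities give \eqref{tw} and $\Psi(\infty)=\Phi(\infty)$. If $\Psi\le2$ on $\R$, then $\Phi$ is convex and increasing, so $\Psi(\infty)=\Phi(\infty)=\infty$, a contradiction. Hence $\Psi(\xi_0)>2+\eps$ for some $\xi_0$ and $\eps>0$, and this persists for nearby values of $c$. For these values,
\[
\Phi'(\xi)\le e^{2\xi}\quad(\xi\in\R),\qquad
\Phi'(\xi)\le e^{2\xi_0-\eps(\xi-\xi_0)}\quad(\xi\ge\xi_0).
\]
So $\mu_c<\infty$, and the continuity in $c$ follows by dominated convergence. By \eqref{conv}, $\Psi'(\pm\infty)=0$ and $0<-\phi_c'(r)\le\min\{r/2,\mu_c/r\}$.

Finally, \eqref{tw} and an integration by parts give
\[
2\mu_c=\int_\R\Psi\Phi'\,d\xi=\mu_c^2-\int_\R\Psi'(\Psi+c\Psi')\,d\xi
=\frac{\mu_c^2}2-c\int_\R(\Psi')^2\,d\xi,
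\]
which is \eqref{poh}. For $c>0$ we obtain $\mu_c>4$. Then $\Phi''\le-2\Phi'$ for large $\xi$, which proves the last bound.
\end{proof}

The following proposition adapts the arguments of \cite{FM,Chen} to the inequalities \eqref{qs}. In it, $U$ and $V$ need not come from \eqref{p}.

\begin{proposition}\label{prop:stab}
Let $c>0$ and $\mu=\mu_c$. Let $U,V:\R\times[0,\infty)\to[0,\mu]$ be continuous, with $V_t=U-V$. Suppose that each $V(\cdot,t)$ is nondecreasing with limits $0$ and $\mu$. Suppose also that \eqref{qs} holds for $t\ge T$, for some $T>0$ and $\gamma_1\in(0,\frac14]$. Then there are $h\in\R$ and $\gamma_2,C>0$ such that
\begin{equation}\label{stab}
|U(s,t)-\Phi(s+ct+h)|+|V(s,t)-\Psi(s+ct+h)|\le Ce^{-\gamma_2t}
\end{equation}
for all $s\in\R$ and $t\ge0$.
\end{proposition}

\begin{proof}
\textbf{(Step 1)} By \eqref{tw}, $\Phi=\T[\Psi]$. For a constant $q$ with $|q|\le\frac12$, the density $p_{\Psi+q}$ is proportional to $\Phi'(\xi)e^{-q\xi}$. It is therefore at most $Ce^{-|\xi|}$, uniformly in $q$. By \eqref{Tdiff},
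\[
|\T[\Psi+q](\xi)-\Phi(\xi)|\le C|q|\iint_{\eta<\xi<\zeta}(\zeta-\eta)e^{-|\eta|-|\zeta|}\,d\eta\,d\zeta.
\]
The integral is bounded and tends to zero as $|\xi|\to\infty$. Since $\Psi'$ is positive and continuous, there is $K_1>0$ such that
\begin{equation}\label{T1}
|\T[\Psi+q]-\Phi|\le|q|\big(\tfrac18+K_1\Psi'\big)\qquad(|q|\le\tfrac12).
\end{equation}

\medskip
\textbf{(Step 2)} Put $K_2=2K_1/\gamma_1$. Let $t_0\ge T$ and $4e^{-\gamma_1t_0}\le q_0\le\frac14$, and write $q(t)=q_0e^{-\gamma_1(t-t_0)}$. We claim that, for either sign, the inequality
\[
\pm\big(V(s,t_0)-\Psi(s+ct_0+h_0)\big)\le q_0\qquad(s\in\R)
\]
implies
\begin{equation}\label{FM}
\pm\big(V(s,t)-\Psi(s+ct+h_0\pm K_2q_0)\big)\le q(t)\qquad(s\in\R,\ t\ge t_0).
\end{equation}
For the upper sign, set $\xi=s+ct+h_0+K_2(q_0-q(t))$ and $\oV=\Psi(\xi)+q(t)$. At any time at which $V\le\oV+q/2$ on $\R$, \eqref{qs} and \eqref{T1} give
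\[
U\le\T[\Psi+2q](\xi)+\frac q4\le\Phi(\xi)+2K_1q\Psi'(\xi)+\frac q2.
\]
On the other hand,
\[
\oV_t+\oV=\Phi(\xi)+2K_1q\Psi'(\xi)+(1-\gamma_1)q.
\]
So $e^t(V-\oV)$ is nonincreasing, and hence $V\le\oV$, on every interval $[t_0,t_1]$ on which $V\le\oV+q/2$. The function $\sup_s(V-\oV)$ is continuous in $t$, because $V_t$ and $\oV_t$ are bounded. It follows that $V\le\oV$ for all $t\ge t_0$, which gives \eqref{FM}. For the lower sign, use $\Psi(s+ct+h_0-K_2(q_0-q))-q$ in the same way.

At a fixed large time, $V$ lies between a translate of $\Psi-\frac14$ and a translate of $\Psi+\frac14$. Thus \eqref{FM} provides $h_0\in\R$ and $d_0>0$ such that, for all large $t$,
\begin{equation}\label{start}
\Psi(s+ct+h_0)-Ce^{-\gamma_1t}\le V\le\Psi(s+ct+h_0+d_0)+Ce^{-\gamma_1t}.
\end{equation}

\medskip
\textbf{(Step 3)} We fix the constants for the iteration. Let
\[
\eps=\min\Big\{\frac1{8K_2},\frac1{8d_0}\Big\},\quad
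k_0=\frac12\min_{[0,1+d_0]}\Psi',\quad
K_3=\frac54+2K_1\sup\Psi'.
\]
Choose $L>d_0$ such that $\Psi'(\xi)\le\eps$ for $|\xi|\ge L-d_0$.

Consider the class of all $B\in\mathcal X$ with $\Psi-\frac12\le B\le\Psi(\cdot+d_0)+\frac12$. The functions $\exp\int_0^s(2-B)$ have uniformly bounded integrals over $\R$. So the densities $p_B$ have a common positive lower bound on each compact set. In \eqref{Tdiff}, restrict the integration to $\eta\in[-L-c-1,-L-c]$ and $\zeta\in[L+c+1,L+c+2]$. We find $k_1>0$ such that, for $B_0\le B_1$ in this class,
\begin{equation}\label{strong}
\T[B_1](\xi)-\T[B_0](\xi)\ge k_1\int_0^1(B_1-B_0)\qquad(|\xi|\le L+c).
\end{equation}
Set
\[
\theta=\min\Big\{\frac12,\frac{k_0k_1}{2e\sup\Psi'}\Big\},\qquad a=\frac{\eps\theta}{K_3},
\]
and choose $T_1>1$ with $2K_3e^{-\gamma_1(T_1-1)}\le\frac12$.

Call $(t_0,h,d)$ \emph{admissible} if $t_0\ge T$, $0<d\le d_0$, $ad\ge4e^{-\gamma_1t_0}$, and
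\[
\Psi(s+ct+h)-ad\le V(s,t)\le\Psi(s+ct+h+d)+ad\qquad(s\in\R,\ t\ge t_0).
\]
By \eqref{start}, $(t_0,h_0,d_0)$ is admissible for large $t_0$.

\medskip
\textbf{(Step 4)} Let $(t_0,h,d)$ be admissible, and put $d'=(1-\theta/2)d$. We show that $(t_0+T_1,h',d')$ is admissible for some $h'$ with $|h'-h|\le d$.

Write $q=ad\le\frac14$, $\xi=s+ct+h$ and $\hat V(\xi,t)=V(s,t)$. For $t\ge t_0$ we have $e^{-\gamma_1t}\le q$ and
\[
B^-:=\Psi-q\le\hat V(\cdot,t)\le B^+:=\Psi(\cdot+d)+q.
\]
Moreover, $\int_0^1(B^+-B^-)\ge2k_0d$. So at least one of the inequalities
\begin{equation}\label{alt}
\int_0^1(B^+-\hat V)\,d\xi\ge k_0d,\qquad\int_0^1(\hat V-B^-)\,d\xi\ge k_0d
\end{equation}
holds on a set $\mathcal A\subset[t_0,t_0+1]$ of measure at least $\frac12$.

Suppose it is the first. Apply \eqref{strong} to $\hat V+q\le B^++q$, and use \eqref{qs}, the monotonicity of $\T$ and \eqref{T1}. For $t\in[t_0,t_0+1]$ this gives
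\[
U(s,t)\le\T[\hat V+q](\xi)+q\le\Phi(\xi+d)+K_3q-k_0k_1d\,\mathbf 1_{\mathcal A}(t)\mathbf 1_{\{|\xi|\le L+c\}}.
\]
At fixed $s$, the function $D=V-\Psi(\xi+d)$ satisfies $D_t+D=U-\Phi(\xi+d)$ and $D(t_0)\le q$. The variable $\xi$ changes by $c$ over $[t_0,t_0+1]$. Hence, at $t=t_0+1$,
\[
D\le K_3q-\frac{k_0k_1}{2e}\,d\,\mathbf 1_{\{|\xi|\le L\}}.
\]
The choices of $L$ and $\theta$ ensure that
\[
\Psi(\xi+d)-\Psi(\xi+d-\theta d)\le\frac{k_0k_1}{2e}\,d\,\mathbf 1_{\{|\xi|\le L\}}+\eps\theta d.
\]
Put $q_1=2\eps\theta d=2K_3q\in[q,\frac14]$. At $t=t_0+1$ we have shown that
\[
\Psi(\xi)-q_1\le V\le\Psi(\xi+(1-\theta)d)+q_1.
\]
If the second inequality in \eqref{alt} holds on $\mathcal A$, we apply \eqref{strong} to $B^--q\le\hat V-q$ instead. The same computation gives, at $t=t_0+1$,
\[
\Psi(\xi+\theta d)-q_1\le V\le\Psi(\xi+d)+q_1.
\]

In either case, apply \eqref{FM} from time $t_0+1$ with $q_0=q_1$. Each of the two shifts moves by $K_2q_1\le\theta d/4$, so their distance is at most $d'$. The new lower shift $h'$ satisfies $|h'-h|\le d$. For $t\ge t_0+T_1$ the additive error is at most
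\[
q_1e^{-\gamma_1(T_1-1)}\le ad/2\le ad'.
\]
Also $4e^{-\gamma_1(t_0+T_1)}\le ad/2\le ad'$. So $(t_0+T_1,h',d')$ is admissible.

\medskip
\textbf{(Step 5)} By iteration we obtain admissible triples $(t_0+nT_1,h_n,d_n)$ with $d_n=(1-\theta/2)^nd_0$ and $|h_{n+1}-h_n|\le d_n$. Thus $h_n$ converges geometrically to some $h$. Since $\Psi'$ is bounded, this proves the estimate for $V$ in \eqref{stab}, with some $\gamma_2\in(0,\gamma_1]$. The estimate for $U$ then follows from \eqref{qs}, the monotonicity of $\T$ and \eqref{T1}.
\end{proof}

\subsection{Proof of Theorem \ref{th:prof}}\label{ss:prof}

\begin{proof}[Proof of Theorem \ref{th:prof}]
Lemma \ref{lem:wave} gives existence and uniqueness, and shows that $\int_{\R^2}\phi_c\,dy=2\pi\mu_c$ is continuous in $c$. By \eqref{poh}, $\mu_0=4<\mu_c$ for $c>0$.

Define $\xi_1$ by $\Psi(\xi_1)=1$. On $(-\infty,\xi_1]$ we have $\Phi''\ge\Phi'$. Hence $\Phi'\ge\Phi$ there, and $\Psi'\ge\Psi$ by \eqref{conv}. It follows that
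\[
\mu_c>\Phi(\xi_1)=\Psi(\xi_1)+c\Psi'(\xi_1)\ge1+c.
\]
This is the upper bound for $c$. It also shows that $c\mapsto\mu_c$ maps onto $[4,\infty)$.

Suppose that $\mu_c=\mu_{c'}$ with $c,c'>0$. The pair $(U,V)=(\Phi_{c'},\Psi_{c'})(s+c't)$ satisfies the hypotheses of Proposition \ref{prop:stab}. Taking $s=-c't$ in \eqref{stab} gives
\[
\Psi_c\big((c-c')t+h\big)\to\Psi_{c'}(0)\in(0,\mu_c)\quad\text{as }t\to\infty,
\]
which forces $c=c'$. So $c\mapsto\mu_c$ is continuous and injective. Since $\mu_c>\mu_0$ for $c>0$, it is increasing.

From $\Phi''\le2\Phi'$ we get $\Phi'\le2\Phi$ and $\Psi'\le2\Psi$. Thus $\int_\R(\Psi')^2\,d\xi\le\mu_c^2$, and \eqref{poh} gives the lower bound $c\ge(\mu_c-4)/(2\mu_c)$.

As $c\to0$, we have $\Phi_c'\to\Phi_0'$ in $L^2(\R)$. By \eqref{conv}, also $\Psi_c'\to\Phi_0'$ in $L^2(\R)$. Since $\Phi_0'=2\Phi_0-\Phi_0^2/2$,
\[
\int_\R(\Phi_0')^2\,d\xi=\int_0^4\Big(2y-\frac{y^2}2\Big)dy=\frac{16}3.
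\]
Now \eqref{poh} gives $c/(\mu_c-4)\to3/8$, which is the stated limit.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}\label{ss:main}

\begin{proof}[Proof of Theorem \ref{th:main}]
Theorem \ref{th:crit} gives $M>8\pi$, and Proposition \ref{prop:loc} gives \eqref{dirac}. Let $c=c(M)>0$. By Propositions \ref{prop:qs} and \ref{prop:stab}, \eqref{stab} holds for some $h$. Set
\[
\lambda(t)=e^{-ct-h},\qquad\xi=s+ct+h=\log(|x|/\lambda).
\]
It suffices to prove \eqref{mu}--\eqref{mF} for large $t$.

\medskip
\textbf{(Step 1)} We first show that
\begin{equation}\label{inner}
\max\{U,V\}\le Ce^\xi.
\end{equation}
By \eqref{stab}, there are $\xi_1\in\R$ and $t_0\ge T_0$ such that $U\le1$ for $\xi\le\xi_1$ and $t\ge t_0$. Take $\oU=\oV=Ae^\xi$. Choose $A$ so large that $Ae^{\xi_1}\ge\mu$ and condition (i) of Lemma \ref{lem:cp} holds with $\sigma=S$. Wherever $U>\oU$, we have $\xi<\xi_1$ and hence $\oU<U\le1$. At such points,
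\[
\LL_{\oV}\oU=(ce^{2s}+1-\oU+E)\oU\ge0.
\]
Also $\oV_t+\oV\ge\oU$, so \eqref{inner} follows. In particular, Lemma \ref{lem:reg} applies with this $\lambda$.

\medskip
\textbf{(Step 2)} We prove \eqref{mu} and \eqref{mv}. For $0\le\rho\le R/\lambda$ put
\[
g(\rho)=\lambda^2u(\lambda\rho,t)-\phi_c(\rho).
\]
By Lemmas \ref{lem:reg} and \ref{lem:wave}, $[g]_{1/4}\le C$. By \eqref{stab}, $|\int_Ig\rho\,d\rho|\le Ce^{-\gamma_2t}$ for every interval $I\subset[0,R/\lambda]$. Each point lies in such an interval of length $\ell=e^{-4\gamma_2t/9}$, and $\int_I\rho\,d\rho\ge\ell^2/2$. Therefore
\[
\sup|g|\le C\ell^{1/4}+C\ell^{-2}e^{-\gamma_2t}\le Ce^{-\gamma_2t/9}.
\]
Let $P=e^{\gamma_2t/36}$. The integral of $|u-u_*|$ over $\Omega\cap B_{\lambda P}$ is at most $CP^2e^{-\gamma_2t/9}$. By \eqref{stab} and $\mu-\Phi(\xi)\le Ce^{-2\xi}$, the mass of $u+u_*$ in $\Omega\setminus B_{\lambda P}$ is at most $CP^{-2}+Ce^{-\gamma_2t}$. This proves \eqref{mu} with $\gamma=\gamma_2/18<1$.

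By \eqref{prof}, $v_*(t)=\int_0^\infty e^{-\tau}u_*(t-\tau)\,d\tau$. Hence
\[
(v-v_*)(t)=e^{1-t}(v-v_*)(1)+\int_1^te^{\tau-t}(u-u_*)(\tau)\,d\tau.
\]
Since $\lambda$ is decreasing, \eqref{mv} follows from \eqref{mu}.

\medskip
\textbf{(Step 3)} We prove \eqref{mw}. The functions $\mu-\Phi$ and $\mu-\Psi=\mu-\Phi+c\Psi'$ are integrable on $(0,\infty)$. We use \eqref{inner} for $\xi\le0$, and \eqref{stab} on the interval $\log\lambda<s<S$, whose length is $O(t)$. Together with \eqref{E}, this gives
\begin{equation}\label{L1s}
\int_{-\infty}^S\big(|U-\mu\mathbf 1_{\{\xi>0\}}|+|V-\mu\mathbf 1_{\{\xi>0\}}|+E\big)\,ds\le C.
\end{equation}
Integrating \eqref{wr} with respect to $s$, we obtain, uniformly in $x$,
\[
w(x,t)=w(R,t)+\mu\log\frac R{\max\{|x|,\lambda\}}+O(1).
\]
The logarithmic term is bounded in $L^2(\Omega)$, and so is $w$ by Lemma \ref{lem:z}. Thus $w(R,t)=O(1)$. With $\xi_+=\max\{\xi,0\}$, we get
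\begin{equation}\label{wasym}
w=\mu\log\frac1\lambda-\mu\xi_++O(1),
\end{equation}
which is equivalent to \eqref{mw}.

\medskip
\textbf{(Step 4)} It remains to evaluate $\F$. By an integration by parts and \eqref{L1s},
\[
\int_\Omega u\,\xi_+\,dx=2\pi\int_{\log\lambda}^S(\mu-U)\,ds=O(1).
\]
Hence \eqref{wasym}, \eqref{wr} and \eqref{L1s} yield
\begin{gather*}
\int_\Omega uw\,dx=M\mu\log\frac1\lambda+O(1),\\
\frac12\int_\Omega|\nabla w|^2\,dx=\pi\int_{-\infty}^S(V-E)^2\,ds=\frac{M\mu}2\log\frac1\lambda+O(1).
\end{gather*}
We bound the entropy from above by using $u\le C\lambda^{-2}$. For the lower bound we use $u\log u\ge u\log G+u-G$ with $G=\lambda^{-2}e^{-3\xi_+}$, whose integral over $\R^2$ is $3\pi$. The two bounds give
\[
\int_\Omega u\log u\,dx=2M\log\frac1\lambda+O(1).
\]
The other terms of $\F$ are bounded by Lemma \ref{lem:z}. Therefore
\[
\F(t)=\Big(2M-\frac{M\mu}2\Big)\log\frac1\lambda+O(1)=-\frac{M(M-8\pi)}{4\pi}\,ct+O(1),
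\]
which is \eqref{mF}. The last assertion of the theorem follows from \eqref{mu} and $\max\phi_c=\phi_c(0)=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Young's inequality gives $\F(t)\ge-|\Omega|/e-\frac12\|u(t)\|_2^2$. So $\F$ is bounded below if $u$ is bounded. If $u$ is unbounded, then $\F(t)\to-\infty$ by \eqref{mF}.
\end{proof}

\end{document}
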